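\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\D{\mathcal D}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\fA{\mathfrak A}
\def\fC{\mathfrak C}
\def\frd{\mathfrak D}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ce{\mathbb C}
\def\ep{\varepsilon}
\def\ext{\operatorname{ext}}
\def\Ba{\operatorname{Ba}}
\def\Ad{\operatorname{Ad}}
\def\sat{\operatorname{sat}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\title[Centers of Baire envelopes]{Centers of Baire envelopes and Borel structures on the spectrum of a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

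\begin{document}

\begin{abstract}
We compare the centers of three spaces of affine functions on a compact convex set: the monotone sequential closure of the continuous affine functions, their sequential closure, and the space of all strongly affine Baire functions. On the state space of a separable unital $C^*$-algebra each center determines a Borel structure on the spectrum. We prove that these structures coincide if the algebra is of type~I and are pairwise different otherwise. Each gap is witnessed by a copy of the Baire space on which the larger structure is standard and the smaller one obeys a zero-one law. We also prove that every probability measure on these structures comes from a state exactly in the type~I case. Finally, on every compact convex set the center equals the space of multipliers, both for affine Baire-one functions and for strongly affine Baire functions. This answers questions of Edwards and of Kalenda, Rondo\v s and Spurn\'y.
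\end{abstract}

\maketitle

\section{Introduction}

This paper is about centers of spaces of Baire affine functions and the $\sigma$-algebras which they induce on extreme points. Let $X$ be a compact convex set and let $A_c(X)$ be the space of real continuous affine functions on $X$. It has three natural Baire envelopes,
$$H_\mu=(A_c(X))^\mu\ \subset\ H_\sigma=(A_c(X))^\sigma\ \subset\ H_{sa}=A_{sa}(X)\cap\Ba(X).$$
The first is the closure of $A_c(X)$ under pointwise limits of bounded monotone sequences, and the second is its closure under pointwise limits of all bounded sequences. The third consists of the Baire functions which satisfy the barycentric formula. The multipliers of each envelope are the bounded functions on $\ext X$ measurable with respect to a certain $\sigma$-algebra. This was proved by Edwards \cite{Ed}, by Smith \cite{Sm}, and by Kalenda, Rondo\v s and Spurn\'y \cite{KRS}, respectively. We denote the three $\sigma$-algebras by
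$$\A_\mu\subset\A_\sigma\subset\A_{sa}.$$

The model case is the state space of a separable unital $C^*$-algebra. There $H_\mu$ is the self-adjoint part of the enveloping Borel $*$-algebra \cite[Section 4.5]{Pe}, and $H_\sigma$ is the self-adjoint part of the $\sigma$-envelope of Davies \cite{Da}. The three $\sigma$-algebras are then Borel structures on the spectrum. Davies introduced $\A_\sigma$ for the purposes of decomposition theory, and $\A_\mu$ carries his name in \cite[Section 4.7]{Pe}.

Only the largest of the three has an explicit description. By \cite[Theorem 11.5]{KRS}, it consists of the traces of those split faces which, together with their complementary faces, are Baire and measure convex. The other two arise from a transfinite construction. It is therefore natural to ask whether the same description applies to them, that is, whether the three centers are equal. This is \cite[Question 11.8]{KRS}; see also \cite[Question 12.9]{KRS}.

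The known results are consistent with a positive answer. For simplices the envelopes themselves coincide. They can differ for symmetric convex sets, as in Talagrand's example \cite{Ta}, but then all the centers are trivial \cite[Proposition 11.1 and Example 4.8]{KRS}. So a gap between the envelopes need not be visible in the centers. For $C^*$-algebras, $H_\mu=H_\sigma$ holds in the type~I case \cite[Section 6.3]{Pe}, and the general case is recorded as a problem in \cite[4.5.14]{Pe} and \cite[Note 2.9]{Be}.

Our main result settles the question about centers for every separable unital $C^*$-algebra.

\begin{thma}\label{T:A}
Let $X$ be the state space of a separable unital $C^*$-algebra $\fA$, and let $\A$ be any one of $\A_\mu$, $\A_\sigma$, $\A_{sa}$. The following assertions are equivalent.
\begin{enumerate}[$(i)$]
\item $\fA$ is of type~I.
\item The centers of $H_\mu$ and $H_\sigma$ coincide, i.e., $\A_\mu=\A_\sigma$.
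\item The centers of $H_\sigma$ and $H_{sa}$ coincide, i.e., $\A_\sigma=\A_{sa}$.
\item Every probability measure on $\A$ is induced by a state of $\fA$.
\end{enumerate}
\end{thma}

Thus \cite[Question 11.8]{KRS} has a negative answer. So does \cite[Question 12.9]{KRS}, which for metrizable $X$ asks about $(ii)$. Assertion $(iv)$ answers in the negative a question of Edwards recalled in \cite[Remark 8.6(4)]{KRS}. The two gaps are much wider than a single missing set.

\begin{thma}\label{T:B}
If $\fA$ is not of type~I, there are continuous maps $y\mapsto\psi_y$ and $y\mapsto\chi_y$ from $\en^\en$ to the pure states of $\fA$ with the following properties.
\begin{enumerate}[$(a)$]
\item Every Borel subset of $\en^\en$ has the form $\{y\setsep\psi_y\in E\}$ with $E\in\A_\sigma$. If $E\in\A_\mu$, then this set is meager or comeager.
\item Every Borel subset of $\en^\en$ has the form $\{y\setsep\chi_y\in E\}$ with $E\in\A_{sa}$. If $E\in\A_\sigma$, then this set is meager or comeager.
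\end{enumerate}
\end{thma}

A second theme of \cite{KRS} is whether the center $Z(H)$ of a space $H$ consists of multipliers. This holds for $H_\mu$ and $H_\sigma$, but it fails for some spaces of Baire-one functions \cite[Example 6.6]{KRS}. We prove it for two further canonical spaces, with no assumption on $X$.

\begin{thma}\label{T:C}
Let $X$ be a compact convex set. Let $H$ be either $H_{sa}$ or the space $A_1(X)$ of all affine Baire-one functions. Then $Z(H)=M(H)$.
\end{thma}

This answers the corresponding parts of \cite[Questions 6.13 and 11.4]{KRS}. For metrizable $X$ it settles Question 6.13 completely, since fragmented functions are then Baire-one.

The proof of Theorem~\ref{T:B} was inspired by Blackwell's theorem \cite{Bl} that no Borel function identifies limits in probability. We build pure states of the CAR algebra in which a distant tensor factor records an initial segment of $y$ with high probability. The remaining small amplitudes are free, and we use them to meet arbitrary Baire category requirements. One such amplitude at a time controls monotone limits, and pairs of them control weak limits. The use of generic pure states comes from Wright's work on regular completions (see \cite{SW}), and Lemma~\ref{L:generic} is a form of excision \cite{AAP}.

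Section~\ref{s:basic} fixes notation, and Section~\ref{s:mult} contains the proof of Theorem~\ref{T:C}. The two families of states are constructed in Section~\ref{s:states}, and the zero-one laws are proved in Section~\ref{s:01}. In Section~\ref{s:baire} we produce Baire-one functions which separate the first family. Section~\ref{s:final} passes to general algebras by means of Glimm's theorem.

\section{Basic notions}\label{s:basic}

\subsection{Compact convex sets}
We use the notation of \cite{KRS}. The space $A_b(X)$ of bounded affine functions is the bidual of $A_c(X)$, and its weak$^*$ topology is that of pointwise convergence. The barycenter of a measure $\nu$ is denoted by $r(\nu)$.

Let $H$ be a closed subspace with $A_c(X)\subset H\subset A_b(X)$. By $\frd(H)$ we denote the set of operators $T$ on $H$ with $-\lambda I\le T\le\lambda I$ for some $\lambda\ge0$. It is a commutative algebra in which squares are positive \cite[Theorem II.7.10]{Al}. The \emph{center} of $H$ is $Z(H)=\{T1\setsep T\in\frd(H)\}$. The space $M(H)$ of \emph{multipliers} consists of those $m\in H$ for which each product $mh$, $h\in H$, agrees on $\ext X$ with an element of $H$.

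Suppose now that $H\subset H_{sa}$. Then $H$ is determined by extreme points, and we have the following facts from \cite{KRS}.
\begin{enumerate}[(F1)]
\item $M(H)\subset Z(H)$. If $T\in\frd(H)$ and $a\in A_c(X)$, then $Ta=T1\cdot a$ on $\ext X$ (Proposition 4.3 and Corollary 4.5).
\item If $0\le T\le I$, then $T|_{A_c(X)}$ extends to a weak$^*$ continuous operator $\widetilde T$ on $A_b(X)$ with $0\le\widetilde T\le I$ (Lemma 2.4 and Proposition 3.5).
\item Each state on $H$ is a pointwise limit of a net of evaluations at points of $X$ (Lemma 3.2).
\item If $H=H^\mu$, the sets $E\subset\ext X$ such that $1_E$ extends to a multiplier form a $\sigma$-algebra. Restriction to $\ext X$ identifies $M(H)$ with the bounded functions measurable for this $\sigma$-algebra (Theorem 8.4).
\end{enumerate}
The $\sigma$-algebras $\A_\mu$, $\A_\sigma$, $\A_{sa}$ are those given by (F4). For all three envelopes $Z(H)=M(H)$, by \cite[Remark 8.6(3)]{KRS} and Theorem~\ref{T:C}. Hence two of the centers coincide if and only if the corresponding $\sigma$-algebras do.

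\subsection{State spaces}
Let $\fA$ be a separable unital $C^*$-algebra with state space $X$. The set $P=\ext X$ of pure states is a Polish space. We identify $A_b(X)$ with the self-adjoint part of $\fA^{**}$, and we extend states and representations normally to $\fA^{**}$.

Both $H_\mu$ and $H_\sigma$ are self-adjoint parts of $C^*$-subalgebras of $\fA^{**}$ (see \cite[Theorem 4.5.4]{Pe} and \cite[Lemma 2.1]{Da}). Split faces of $X$ correspond to central projections of $\fA^{**}$. So, by \cite[Theorems 9.1 and 11.5]{KRS}, the $\sigma$-algebra associated with each envelope $H$ consists of the sets
$$\{\varphi\in P\setsep\varphi(z)=1\},\qquad z\in H\text{ a central projection of }\fA^{**}.$$
A state $\varphi$ \emph{induces} the measure which gives this set the value $\varphi(z)$.

Fix a countable norm dense subgroup $\U=\{u_1,u_2,\dots\}$ of the unitary group of $\fA$. The central support $c(h)$ of $h\in A_b(X)$ is the range projection of $\sum_n2^{-n}u_nh^2u_n^*$. Therefore $H_\mu$ and $H_\sigma$ are stable under taking central supports. For an irreducible representation $\pi$ we have $\pi(c(h))=1$ if and only if $\pi(h)\ne0$.

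Pure states are \emph{equivalent} if their GNS representations are. Equivalent pure states are conjugate by a unitary of $\fA$, while inequivalent ones are at distance $2$ \cite[Section 3.13]{Pe}. Thus $\varphi$ and $\psi$ are equivalent if and only if $\norm{\varphi\circ\Ad u-\psi}\le1$ for some $u\in\U$. In particular, equivalence is a Borel relation.

Given a family $(\psi_y)_{y\in Y}$ in $P$ and $B\subset Y$, let $\sat B$ be the set of pure states equivalent to some $\psi_y$ with $y\in B$. The next lemma will supply strongly affine central projections. The descriptive set theory used in it and below can be found in \cite{Ke}.

\begin{lemma}\label{L:sat}
Let $Y$ be a Polish space and let $y\mapsto\psi_y$ be a continuous family of pairwise inequivalent pure states. Assume that $\sat L\in\A_\mu$ for every compact $L\subset Y$. Then $\sat B\in\A_{sa}$ for every Borel set $B\subset Y$.
\end{lemma}

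\begin{proof}
The set of pairs $(\varphi,y)$ with $\varphi$ equivalent to $\psi_y$ is Borel, and its projection to $P$ is injective. By the Lusin--Suslin theorem, $\sat Y$ is Borel and the natural map $\sat Y\to Y$ is Borel.

Let $z_L\in H_\mu$ be the central projection corresponding to $\sat L$. These projections increase with $L$, because $H_\mu$ is determined by extreme points. Let $z\in\fA^{**}$ be their supremum over all compact $L\subset B$. If $\nu$ is a Borel probability on $P$, inner regularity of the image of $\nu|_{\sat Y}$ in $Y$ gives
$$z(r(\nu))=\sup_Lz_L(r(\nu))=\sup_L\nu(\sat L)=\nu(\sat B).$$
In particular, $z|_P=1_{\sat B}$.

By Choquet's theorem, the graph of $z$ is the range of the Borel map $\nu\mapsto(r(\nu),\nu(\sat B))$. So the graph is analytic, and $z$ is Borel. The displayed equality is the barycentric formula for maximal measures. On a metrizable compact convex set this implies strong affinity \cite[Proposition 10.7]{KRS}.
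\end{proof}

\section{Centers consisting of multipliers}\label{s:mult}

In this section $X$ is an arbitrary compact convex set. We begin with a separation lemma, in which a central operator serves as a substitute for lattice operations.

\begin{lemma}\label{L:separ}
Let $R$ be an operator on $A_b(X)$ with $0\le R\le I$, and let $x\in X$ satisfy $Ra(x)=a(x)$ for all $a\in A_c(X)$. Let $\theta<1$ and let $K_1,K_2,\dots$ be compact convex subsets of $X$ on which $R1\le\theta$. Then there is a non-increasing sequence of positive functions in $A_c(X)$ whose limit $f$ satisfies $f(x)>\sup f(\bigcup_nK_n)$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\theta+\eta<1-\eta$. We construct strictly positive functions $1=f_0\ge f_1\ge\cdots$ in $A_c(X)$ such that $f_n(x)>1-\eta$ and $f_n<\theta+\eta$ on $K_n$.

Given $a=f_{n-1}$, consider the convex set
$$\Gamma=\{b\in A_c(X)\setsep 0\le b\le a,\ b(x)>1-\eta\}.$$
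We have $0\le Ra\le a$ and $Ra(x)>1-\eta$. Goldstine's theorem, applied to the equivalent norm given by the order unit $a$, shows that $Ra$ lies in the pointwise closure of $\Gamma$. Hence $\inf_{b\in\Gamma}b(y)\le R1(y)\le\theta$ for each $y\in K_n$. By the minimax theorem there is $b\in\Gamma$ with $\max b(K_n)<\theta+\eta$. Take $f_n=(1-t)b+ta$ for a small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
By (F1), it suffices to show that $m=T1$ is a multiplier whenever $T\in\frd(H)$ and $0\le T\le I$.

\smallskip\noindent{\tt Case 1:} $H=A_1(X)$. Fix $x\in\ext X$ and put $t=m(x)$. We will prove that $Th(x)=t\,h(x)$ for all $h\in H$. If $t=0$, this follows from $\abs{Th}\le\norm{h}m$. So assume $t>0$ and define a state on $H$ by $\varphi(h)=Th(x)/t$.

By (F1), $\varphi(a)=a(x)$ for $a\in A_c(X)$. If $f_n\in A_c(X)$ decrease to a bounded function $f$, then $0\le\varphi(f_n-f)\le(f_n-f)(x)/t\to0$. Hence
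\begin{equation}\label{eq:usc}
\varphi(f)=f(x)\quad\text{for every such }f.
\end{equation}

Set $S=\widetilde T-tI$ and $R=I-S^2$, with $\widetilde T$ from (F2). Then $0\le R\le I$. By (F1) and weak$^*$ continuity, $Sg(x)=0$ for all $g\in A_b(X)$, so $Rg(x)=g(x)$. Moreover, $(S-\lambda I)^2\ge0$ for all $\lambda\in\er$. This gives $S^21\ge(S1)^2$ pointwise, and so
$$R1\le1-(m-t)^2.$$

By Mokobodzki's theorem \cite[Theorem 4.24]{LMNS}, $m$ is the pointwise limit of a sequence $(a_k)$ in $A_c(X)$. For $\delta>0$, the compact convex sets
$$K_n^\pm=\{y\in X\setsep\pm(a_k(y)-t)\ge\delta\text{ for all }k\ge n\}$$
cover $G=\{y\in X\setsep\abs{m(y)-t}>\delta\}$, and $R1\le1-\delta^2$ on each of them. Lemma~\ref{L:separ} yields a function $f$ as in \eqref{eq:usc} with $f(x)>\sup f(G)$.

If $\abs{\varphi(m)-t}>\delta$, then by (F3) the state $\varphi$ is a limit of evaluations at points of $G$. Thus $\varphi(f)<f(x)$, contrary to \eqref{eq:usc}. As $\delta$ was arbitrary, $\varphi(m)=t$.

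It follows that $S_0=T-tI\in\frd(H)$ satisfies $S_0^21(x)=Tm(x)-t^2=0$. Since $\pm S_0\le\eta I+S_0^2/(4\eta)$ for every $\eta>0$, we get $S_0h(x)=0$ whenever $0\le h\le1$. By linearity this holds for all $h\in H$.

\smallskip\noindent{\tt Case 2:} $H=H_{sa}$. Let $B$ be the unit ball of $A_c(X)^*$ with the weak$^*$ topology, and define $\tau\colon X\to B$ by $\tau(y)(a)=Ta(y)$. The Baire $\sigma$-algebra of $B$ is generated by the elements of $A_c(X)$, so $\tau$ is Baire measurable. For each Radon probability $\nu$ on $X$, the image measure $\tau(\nu)$ has barycenter $\tau(r(\nu))$, because the functions $Ta$ are strongly affine.

Any $h\in H$, viewed as an element of $A_c(X)^{**}$, is a strongly affine Baire function on $B$ \cite[Lemma 3.4]{KRS}. Consequently $h\circ\tau\in H$. By (F1), $h\circ\tau=mh$ on $\ext X$.
\end{proof}

\section{Two families of pure states}\label{s:states}

In Sections \ref{s:states}--\ref{s:baire} we work with the CAR algebra, in a presentation adapted to a tree.

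\subsection{The algebra and the tree}
We construct finite-dimensional Hilbert spaces $E_1,E_2,\dots$ and finite sets $\T_0,\T_1,\dots$ by induction, starting with $\T_0=\{\emptyset\}$. Write $E(k,l)=E_{k+1}\otimes\dots\otimes E_l$. Each $E_l$ will have a distinguished basis vector denoted by $*$.

Suppose that $E_j$ and $\T_j$ are known for $j<l$. For $0\le k\le l-3$, choose a finite $\frac1l$-dense subset of the unit sphere of $E(k,l-2)$. Let $W(k,l)\subset E(k,l-1)$ consist of the vectors $v\otimes*$ with $v$ in this subset. Let $\T_l$ be the set of finite sequences
$$s^\frown w,\qquad s\in\T_k,\ k\le l-3,\ w\in W(k,l).$$
Finally, let $E_l$ have a fixed orthonormal basis which contains the symbols in $\{*\}\cup\T_0\cup\dots\cup\T_l$ and whose cardinality is a power of two, at least $2^l$.

The algebra $\fC=\bigotimes_lB(E_l)$ is the CAR algebra. We call the indices $l$ \emph{sites}. For a unit vector $w\in E(k,l)$, let $[w]\in\fC$ be the projection onto $w$, tensored with the identity at all other sites. We will use purification in the following form: every state of $B(E(k,m))$ is induced by a unit vector of $E(k,l)$, provided $l$ is large enough.

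The set $\T=\bigcup_l\T_l$ is a countable tree in which every node has infinitely many children. Its space $Y$ of infinite branches is therefore homeomorphic to $\en^\en$. For a node $s$, the \emph{level} $\abs{s}$ is its number of terms, and $\ell(s)$ is the index $l$ with $s\in\T_l$. We write $s\subset t$ if $s$ is an initial segment of $t$, possibly equal to $t$, and $t|n$ for the initial segment of level $n$.

For $\ell(s)\le k$, let $b_{k,s}\in\fC$ be the projection onto the basis vector $s$ of $E_k$. For any node $s$ and any site $k$, put
$$B_{k,s}=\sum\{b_{k,t}\setsep s\subset t,\ \ell(t)\le k\}.$$
With a node $t=s^\frown w$ we associate two unit vectors of $E(\ell(s),\ell(t))$,
$$\alpha_t=s\otimes\dots\otimes s\otimes t,\qquad\beta_t=w\otimes t.$$
They are orthogonal, since $w$ ends with $*$. Let $e_0,e_1$ be the standard basis of $\ce^2$. For $\abs{t}=n$, let $V_t\colon(\ce^2)^{\otimes n}\to E(0,\ell(t))$ be the isometry which acts in the $i$-th factor by $e_0\mapsto\alpha_{t|i}$ and $e_1\mapsto\beta_{t|i}$.

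\subsection{The states}
A \emph{pattern} consists of integers $0=n_0<n_1<\cdots$ and unit vectors $\theta_r\in(\ce^2)^{\otimes(n_r-n_{r-1})}$. Let $\ep_n$ be the probability of finding $e_1$ in the $n$-th factor of $\theta_1\otimes\theta_2\otimes\cdots$. We use two patterns, and in both $\ep_n\to0$.

\smallskip\noindent\emph{Pattern I.} Here $n_r=r$ and $\theta_r=(r+1)^{-1/2}(\sqrt r\,e_0+e_1)$. Thus $\ep_n=1/(n+1)$.

\smallskip\noindent\emph{Pattern II.} Here $n_r-n_{r-1}=\binom{r+2}2$, and the factors of the $r$-th block are labelled by the two-element subsets of $\{1,\dots,r+2\}$. Let $\theta_{r,a}$ be the elementary tensor with $e_1$ in the factors whose label contains $a$, and with $e_0$ elsewhere. Put $\theta_r=(r+2)^{-1/2}\sum_{a=1}^{r+2}\theta_{r,a}$. Thus $\ep_n=2/(r+2)$ in the $r$-th block.

\smallskip
Fix either pattern. For $\abs{s}=n_r$ put $\Omega_s=V_s(\theta_1\otimes\dots\otimes\theta_r)$. For $y\in Y$, let $\psi_y$ be the unique state with
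$$\psi_y([\Omega_{y|n_r}])=1\quad\text{for all }r.$$
It is a product of vector states over consecutive blocks of sites, so it is pure. It depends continuously on $y$.

Let $u$ be the longest initial segment of $y$ with $\ell(u)\le k$. If $k=\ell(u)$, then both $\alpha_u$ and $\beta_u$ have $u$ at site $k$. Otherwise $\alpha_v$ has $u$ at site $k$, where $v=y|(\abs{u}+1)$. In both cases
\begin{equation}\label{eq:read}
\psi_y(b_{k,u})\ge1-\ep_{\abs{u}+1}.
\end{equation}

\begin{prop}\label{P:compact}
For either pattern, the states $\psi_y$ are pairwise inequivalent, and $\sat L\in\A_\mu$ for every compact $L\subset Y$.
\end{prop}

\begin{proof}
Let $S$ be the set of initial segments of elements of $L$. It has finitely many nodes at each level. So we can choose sites $k_1<k_2<\cdots$ such that, for $k=k_j$ and all $y\in L$, the right-hand side of \eqref{eq:read} is at least $1-2^{-j}$. The projections $B_{k,s}$ commute, and we set
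$$z_s=\sup_i\inf_{j\ge i}B_{k_j,s}\in H_\mu.$$
This projection commutes with every $B(E_l)$, hence it is central. We have $z_t\le z_s$ for $s\subset t$, and $z_sz_t=0$ for incomparable nodes. The Borel--Cantelli lemma gives $\psi_y(z_s)=1$ whenever $s\subset y\in L$. Applied to two-point sets $L$, this proves the first assertion.

The projections
$$p_r=\sum_{s\in S,\ \abs{s}=n_r}z_s[\Omega_s]$$
decrease to a projection $p\in H_\mu$, and $\psi_y(p)=1$ for $y\in L$. Conversely, let $\pi$ be irreducible with $\pi(p)\ne0$. For each $r$, exactly one $s\in S$ of level $n_r$ has $\pi(z_s)=1$. These nodes form a chain, so they determine some $y\in L$. A unit vector in the range of $\pi(p)$ is fixed by all $\pi([\Omega_{y|n_r}])$, hence it induces $\psi_y$. Thus $c(p)$ corresponds to $\sat L$.
\end{proof}

\section{Zero-one laws}\label{s:01}

We first isolate the continuity property shared by all iterated limits.

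\begin{lemma}\label{L:code}
Let $X$ be a compact convex set and $h\in H_\sigma$. There is a countable family $\D$ of sequences $(d_n)$ in the unit ball of $H_\sigma$, each converging pointwise to $0$, with the following property. If $x_i\to x$ in $X$ and
\begin{equation}\label{eq:tight}
\lim_n\limsup_i\abs{d_n(x_i)}=0\quad\text{for all }(d_n)\in\D,
\end{equation}
then $h(x_i)\to h(x)$. If $h\in H_\mu$, all the functions $d_n$ may be taken non-negative.
\end{lemma}

\begin{proof}
For continuous $h$ take $\D=\emptyset$. Suppose that $h$ is the pointwise limit of a bounded sequence $(h_n)$ and that each $h_n$ has such a family $\D_n$. Let $\D$ consist of $\bigcup_n\D_n$ and a suitable nonzero multiple of the sequence $(h-h_n)$. If $(h_n)$ is monotone, this multiple can be chosen non-negative. Under \eqref{eq:tight} we have, for every $n$,
$$\limsup_i\abs{h(x_i)-h(x)}\le\limsup_i\abs{(h-h_n)(x_i)}+\abs{(h-h_n)(x)}.$$
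The right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

From now on $X$ is again the state space of $\fC$.

\begin{lemma}\label{L:generic}
Let $\D$ be a countable family of sequences in the unit ball of $H_\sigma$ converging pointwise to $0$. There is an irreducible representation $\pi$ of $\fC$ with the following property. For every $(d_n)\in\D$, every node $s$ and every $\eta>0$, there is a child $s^\frown w$ such that
$$\norm{\pi([w]d_n[w])}\le\eta\quad\text{for all sufficiently large }n.$$
\end{lemma}

\begin{proof}
For $(d_n)\in\D$ and $N\in\en$, the function $f_N(\varphi)=\sup_{n\ge N}\abs{\varphi(d_n)}$ is Borel on $P$ and $1$-Lipschitz for the norm. Every Borel function on a Polish space has a continuous restriction to some comeager set. As $\U$ acts on $P$ by homeomorphisms, there is a comeager $\U$-invariant set $P_0\subset P$ on which all these countably many functions have continuous restrictions. Let $\pi$ be the GNS representation of some $\varphi_0\in P_0$, and let $P_\pi$ be its set of vector states.

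\smallskip\noindent{\tt Step 1:} Each $f=f_N$ has a weak$^*$ continuous restriction to $P_\pi$.

The $\U$-orbit $O$ of $\varphi_0$ lies in $P_0$ and is norm dense in $P_\pi$. Let $\varphi_i\to\varphi$ in $P_\pi$ and $\delta>0$. Since $\varphi$ is conjugate to $\varphi_0$, there is a unitary $u\in\fC$ with $\norm{u-1}<\delta$ and $\varphi\circ\Ad u\in O$. Choose $\varphi_i'\in O$ with $\norm{\varphi_i'-\varphi_i\circ\Ad u}\to0$. Then $f(\varphi_i')\to f(\varphi\circ\Ad u)$, and so $\limsup_i\abs{f(\varphi_i)-f(\varphi)}\le4\delta$.

\smallskip\noindent{\tt Step 2:} The choice of $w$.

Let $k=\ell(s)$. Write the space of $\pi$ as $E(0,k)\otimes K$, where the sites beyond $k$ act on $K$. By polarization, there are a finite set $\Lambda$ of unit vectors in $E(0,k)$ and a constant $C$ such that every operator $a$ on this space satisfies
$$\norm{a}\le C\max_{v\in\Lambda}\norm{\pi([v])\,a\,\pi([v])}.$$
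Fix a unit vector $\xi\in K$ and put $\delta=\eta/(2C)$. Choose $N$ so that $f_N<\delta$ at the states induced by $v\otimes\xi$, $v\in\Lambda$. By Step 1 there is $m>k$ such that $f_N<\delta$ at every element of $P_\pi$ which agrees with one of these states on the first $m$ sites.

Choose $l>m$ and a unit vector $w'\in E(k,l)$ which induces on $B(E(k,m))$ the same state as $\xi$. Every unit vector in the range of $\pi([v][w'])$ then agrees, as a state, with $v\otimes\xi$ on the first $m$ sites. As $d_n$ is self-adjoint, $\norm{\pi([v][w']d_n[w'][v])}\le\delta$ for $n\ge N$ and $v\in\Lambda$. Therefore
$$\norm{\pi([w']d_n[w'])}\le\eta/2,\qquad n\ge N.$$
This estimate persists when $w'$ is replaced by $w'\otimes*\otimes\dots\otimes*$. For large $l'$, a vector of this form is within $1/l'$ of some $w\in W(k,l')$. Taking also $l'\ge4/\eta$, we obtain the required child.
\end{proof}

\begin{prop}\label{P:01}
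Let $z$ be a central projection. Assume either that $z\in H_\mu$ and the pattern is I, or that $z\in H_\sigma$ and the pattern is II. Then $y\mapsto\psi_y(z)$ is constant on a comeager subset of $Y$.
\end{prop}

\begin{proof}
Let $\D$ be given by Lemma~\ref{L:code} for $h=z$, with non-negative terms in the first case. Let $\pi$ be given by Lemma~\ref{L:generic}. Call a node $t$ of some level $n_r$ \emph{good} for $(d_n)\in\D$ and $\eta>0$ if
$$\norm{\pi([\Omega_t]d_n[\Omega_t])}\le\eta\quad\text{for all sufficiently large }n.$$
We claim that every node $s$ has a good extension.

\smallskip\noindent\emph{Pattern I.} Put $m=\abs{s}$ and $\delta=\sqrt\eta/2$. Choose $M>m$ with $\prod_{m<i\le M}(1-\ep_i)=\frac{m+1}{M+1}\le\delta^2$. Repeated use of Lemma~\ref{L:generic} gives a node $t=s^\frown(w_{m+1},\dots,w_M)$ such that $\norm{\pi([w_i]d_n[w_i])}\le(\delta/M)^2$ for all $i$ and all large $n$.

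Let $\zeta$ be a unit vector in the range of $\pi([\Omega_t])$. Decompose it according to the first $i\in(m,M]$ at which $\beta_{t|i}$ occurs:
$$\zeta=\zeta_0+\sum_{m<i\le M}\zeta_i.$$
Here $\zeta_0$ is the component in which none of these vectors occurs, so $\norm{\zeta_0}\le\delta$. Each $\zeta_i$ has norm at most $1$ and lies in the range of $\pi([w_i])$. Since $0\le d_n\le1$, for large $n$ we get
$$\norm{\pi(d_n)^{1/2}\zeta}\le\delta+M\cdot\delta/M=\sqrt\eta,$$
uniformly in $\zeta$. So $t$ is good.

\smallskip\noindent\emph{Pattern II.} Extending $s$, we may assume that $\abs{s}=n_{r-1}$. Put $m=r+2$. Use Lemma~\ref{L:generic} to extend $s$ to a node $t$ of level $n_r$ such that each new term $w$ satisfies $\norm{\pi([w]d_n[w])}\le\eta/m$ for large $n$.

A unit vector in the range of $\pi([\Omega_t])$ has the form
$$\zeta=\Omega_t\otimes\xi=m^{-1/2}\sum_{a=1}^m\zeta_a,\qquad\zeta_a=V_t(\theta_1\otimes\dots\otimes\theta_{r-1}\otimes\theta_{r,a})\otimes\xi.$$
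Any two indices $a,b$, equal or not, belong to a common label. If $w$ is the term of $t$ with this label, then both $\zeta_a$ and $\zeta_b$ lie in the range of $\pi([w])$. Hence $\abs{\langle\pi(d_n)\zeta_a,\zeta_b\rangle}\le\eta/m$ for large $n$. Summing over $a$ and $b$ gives $\abs{\langle\pi(d_n)\zeta,\zeta\rangle}\le\eta$. So $t$ is good, and the claim is proved.

\smallskip
By the claim, comeager many $y\in Y$ have a good initial segment for every $(d_n)\in\D$ and every rational $\eta>0$. For such a $y$, let $\varphi_r$ be the state induced by a unit vector in the range of $\pi([\Omega_{y|n_r}])$. These ranges are nonzero and decreasing. Thus $\varphi_r\to\psi_y$ and \eqref{eq:tight} holds, whence $\psi_y(z)=\lim_r\varphi_r(z)$. But $\pi(z)$ is a scalar, and $\varphi_r(z)$ equals this scalar for all $r$ and $y$.
\end{proof}

\section{Baire-one functions separating the first family}\label{s:baire}

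Throughout this section we use Pattern I. Let $\pi_y$ be the GNS representation of $\psi_y$.

\begin{prop}\label{P:baire}
For each node $s\ne\emptyset$ there is $h_s\in A_1(X)$ such that $\psi_y(h_s)=1$ if $s\subset y$, and $\pi_y(h_s)=0$ otherwise. Consequently, the central projection $c(h_s)\in H_\sigma$ takes the value $1$ at $\psi_y$ exactly when $s\subset y$.
\end{prop}

\begin{proof}
For a node $t$ of level $n\ge1$, set
$$\omega_t=\frac{\sqrt n\,\alpha_t+\beta_t}{\sqrt{n+1}},\qquad\omega_t'=\frac{\alpha_t-\sqrt n\,\beta_t}{\sqrt{n+1}},\qquad g_t=[\omega_t]-\frac1n[\omega_t'].$$
Then $\Omega_t=\omega_{t|1}\otimes\dots\otimes\omega_t$. The element $g_t$ is a self-adjoint contraction. Its coefficient $\frac1n$ is chosen so that $\langle g_t\beta_t,\beta_t\rangle=0$, which means that
\begin{equation}\label{eq:corner}
(1-[\alpha_t])\,g_t\,(1-[\alpha_t])=0.
\end{equation}
Define
$$a_t=g_{t|1}g_{t|2}\cdots g_t,\qquad D_{t,k}=\prod_{\ell(t)<j\le k}b_{j,t},\qquad h_{s,k}=\sum_{s\subset t,\ \ell(t)\le k}a_tD_{t,k}.$$
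The summand $a_tD_{t,k}$ is supported by $b_{k,t}$. Hence $h_{s,k}\in\fC$ is a self-adjoint contraction supported by $B_{k,s}$.

We will show that $\varphi(h_{s,k})$ converges as $k\to\infty$ for every state $\varphi$. Fix $\varphi$, a number $\eta>0$ and a level $n>\abs{s}$.

\smallskip\noindent{\tt Step 1:} Reduction to finitely many nodes of level $n$.

For a node $t\ne\emptyset$ and $k\ge\ell(t)$ we have $h_{t,k}=a_tD_{t,k}+\sum_vh_{v,k}$, where $v$ runs through the children of $t$. By \eqref{eq:corner},
$$h_{v,k}=[\alpha_v]h_{v,k}+(1-[\alpha_v])h_{v,k}[\alpha_v].$$
The projection $[\alpha_v]$ commutes with $B_{k,v}$, which supports $h_{v,k}$. So the Cauchy--Schwarz inequality gives
$$\abs{\varphi(h_{v,k})}\le2\,\varphi([\alpha_v])^{1/2}\varphi(B_{k,v})^{1/2}.$$
For distinct children $v$ the projections $B_{k,v}$ are orthogonal. So are the projections $[\alpha_v]$: if $v\ne v'$ and $\ell(v)\le\ell(v')$, then at site $\ell(v)$ the vector $\alpha_v$ has $v$, while $\alpha_{v'}$ has $t$ or $v'$. Hence, for any set $J$ of children of $t$,
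$$\sum_{v\in J}\abs{\varphi(h_{v,k})}\le2\Big(\sum_{v\in J}\varphi([\alpha_v])\Big)^{1/2}.$$
We can therefore discard all but finitely many children at an arbitrarily small cost, independent of $k$.

Do this level by level, starting from $s$. We obtain a finite set $S'$ of nodes of levels below $n$ and a finite set $S$ of nodes of level $n$ such that, for all large $k$,
\begin{equation}\label{eq:finite}
\Big|\varphi(h_{s,k})-\sum_{t\in S'}\varphi(a_tD_{t,k})-\sum_{t\in S}\varphi(h_{t,k})\Big|\le\eta.
\end{equation}
The sum over $S'$ converges, because $D_{t,k}$ decreases with $k$.

\smallskip\noindent{\tt Step 2:} The sum over $S$ has small oscillation.

Consider only sites $k$ larger than $\ell(t)$ for all $t\in S$. Let $I_k$ be the set of nodes $t$ which extend an element of $S$ and satisfy $\ell(t)\le k$. For $t\in I_k$ define the projection
$$q_{t,k}=\Big(\prod_{n<i\le\abs{t}}[\omega_{t|i}]\Big)D_{t,k}\le b_{k,t},$$
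and put
$$Q_k=\sum_{t\in I_k}q_{t,k},\qquad R_k=\sum_{t\in I_k}a_{t|n}\,q_{t,k}.$$
Then $Q_k$ is a projection, and $R_k=Q_kR_k$ is a self-adjoint contraction. The product $\prod_{n<i\le\abs{t}}g_{t|i}$ differs from $\prod_{n<i\le\abs{t}}[\omega_{t|i}]$ by at most $1/n$ in norm, as is seen from its eigenvalues. The projections $b_{k,t}$ are orthogonal, so
\begin{equation}\label{eq:close}
\Big\|R_k-\sum_{t\in S}h_{t,k}\Big\|\le\frac1n.
\end{equation}

Put $\delta=n^{-1/2}$. Let $k<k'$ and $t\in I_{k'}$, and let $u\in I_k$ be the longest initial segment of $t$ with $\ell(u)\le k$. We claim that
$$\norm{(1-q_{u,k})q_{t,k'}}\le\delta.$$
If $u=t$, then $q_{t,k'}\le q_{u,k}$. Otherwise let $v=t|(\abs{u}+1)$. Then $(1-q_{u,k})q_{t,k'}=(1-D_{u,k})[\omega_v]q_{t,k'}$. Since $D_{u,k}$ fixes $\alpha_v$, the norm is at most $(\abs{v}+1)^{-1/2}\le\delta$. This proves the claim.

We have $Q_kq_{u,k}=q_{u,k}$ and $R_kq_{u,k}=a_{t|n}q_{u,k}$. The claim thus yields
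$$\norm{(Q_k-1)q_{t,k'}}\le\delta,\qquad\norm{(R_k-a_{t|n})q_{t,k'}}\le2\delta.$$
Both operators are supported on the left and on the right by $b_{k',t}$. Summing over $t\in I_{k'}$ and using $R_{k'}=Q_{k'}R_{k'}$, we get
\begin{equation}\label{eq:monot}
\norm{Q_kR_{k'}-R_{k'}}\le\delta,\qquad\norm{R_kQ_{k'}-R_{k'}}\le2\delta\qquad(k<k').
\end{equation}

Let $(Q,R)$ and $(Q',R')$ be weak$^*$ limits of $(Q_k,R_k)$ in $\fC^{**}$ along two free ultrafilters. In \eqref{eq:monot}, pass to the limit first in $k'$ and then in $k$, using the ultrafilters in opposite orders for the two inequalities. This gives $\norm{Q'R-R}\le\delta$ and $\norm{RQ'-R'}\le2\delta$. Taking adjoints in the first inequality, we conclude that $\norm{R-R'}\le3\delta$.

Together with \eqref{eq:finite} and \eqref{eq:close}, this shows that
$$\limsup_k\varphi(h_{s,k})-\liminf_k\varphi(h_{s,k})\le2\eta+\frac2n+\frac3{\sqrt n}.$$
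As $\eta$ and $n$ were arbitrary, $h_s=\lim_kh_{s,k}$ exists pointwise on $X$. It belongs to $A_1(X)$.

\smallskip\noindent{\tt Step 3:} The values of $h_s$.

Fix $y\in Y$, and let $u$ be the longest initial segment of $y$ with $\ell(u)\le k$. Suppose first that $s\subset y$. For large $k$, the projection $e=[\Omega_u]D_{u,k}$ satisfies $h_{s,k}e=e$ and $\psi_y(e)\ge1-\ep_{\abs{u}+1}$. Hence $\psi_y(h_s)=1$.

If $s\not\subset y$, then $B_{k,s}b_{k,u}=0$, so $\psi_y(B_{k,s})\to0$ by \eqref{eq:read}. An element of $\fC$ acting on finitely many sites commutes with $B_{k,s}$ for large $k$. It follows that $\pi_y(B_{k,s})\to0$ strongly, and so $\pi_y(h_s)=0$.
\end{proof}

\section{Arbitrary separable $C^*$-algebras}\label{s:final}

Let $\fA$ be a separable unital $C^*$-algebra which is not of type~I. We apply Glimm's theorem \cite{Gl}, in the form given in \cite[Theorem 6.7.3]{Pe}, to an antiliminal quotient of $\fA$. It provides a closed projection $q\in\fA^{**}$ such that $q\fA q$ is a $C^*$-subalgebra of $\fA^{**}$ isomorphic to the CAR algebra. We identify $q\fA q$ with $\fC$.

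The face $F=\{\varphi\in X\setsep\varphi(q)=1\}$ is compact, and $\varphi(a)=\varphi(qaq)$ for $\varphi\in F$ and $a\in\fA$. So restriction to $\fC$ is an affine homeomorphism of $F$ onto a compact convex set of states of $\fC$. This set determines the order of $\fC$, hence it contains all states. Thus $F$ is the state space of $\fC$, and $\fC^{**}=q\fA^{**}q$. We indicate the algebra in the notation when necessary.

\begin{lemma}\label{L:transfer}
\begin{enumerate}[$(a)$]
\item Pure states in $F$ are equivalent as states of $\fA$ if and only if they are equivalent as states of $\fC$.
\item If $E\in\A_\mu(\fA)$, then $E\cap F\in\A_\mu(\fC)$.
\item If $E_0\in\A_\mu(\fC)$, then the set $E$ of pure states of $\fA$ equivalent to an element of $E_0$ belongs to $\A_\mu(\fA)$, and $E\cap F=E_0$.
\end{enumerate}
Assertions $(b)$ and $(c)$ hold for $\A_\sigma$ as well.
\end{lemma}

\begin{proof}
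The central projections of $\fC^{**}$ are precisely the projections $zq$ with $z$ a central projection of $\fA^{**}$. Two pure states are equivalent if and only if they agree on all central projections. This gives $(a)$. Restricting functions to $F$ gives $(b)$.

For $(c)$, note that $q\in H_\mu(\fA)$, as $q$ is closed and $\fA$ is separable. So $H_\mu(\fA)$ contains the self-adjoint part of $q\fA q$. Hence $H_\mu(\fC)\subset H_\mu(\fA)$ and $H_\sigma(\fC)\subset H_\sigma(\fA)$. If $e$ is the projection corresponding to $E_0$, its central support in $\fA^{**}$ corresponds to $E$. Finally, $E\cap F=E_0$ by $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Let $\psi_y$ and $\chi_y$ be the states given by Patterns I and II, respectively, regarded as points of $F$. The two zero-one laws follow from Proposition~\ref{P:01} and Lemma~\ref{L:transfer}$(b)$.

The sets $\{y\setsep\psi_y\in E\}$ with $E\in\A_\sigma(\fA)$ form a $\sigma$-algebra. By Proposition~\ref{P:baire} and Lemma~\ref{L:transfer}$(c)$ it contains all basic open sets, hence all Borel sets. This proves $(a)$.

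By Proposition~\ref{P:compact} and Lemma~\ref{L:transfer}, the family $(\chi_y)$ satisfies the assumptions of Lemma~\ref{L:sat} for the algebra $\fA$. So, for a Borel set $B$, we may take $E=\sat B$. This proves $(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Assume that $\fA$ is not of type~I. Then $(ii)$ and $(iii)$ fail by Theorem~\ref{T:B}.

To disprove $(iv)$, observe that, by purification, each orbit of the unitary group of $\fC$ is dense in $\ext F$. By the topological zero-one law \cite[Theorem 8.46]{Ke}, the set $E\cap F$ is meager or comeager in $\ext F$ for every $E\in\A$. Put $\nu(E)=0$ in the first case and $\nu(E)=1$ in the second. This defines a probability measure on $\A$.

Let $\varphi$ be any state of $\fA$ and put $\varphi'=\sum_n2^{-n}\varphi\circ\Ad u_n$, where $(u_n)$ is dense in the unitary group of $\fA$. Since $\dim E_k\ge2^k$, the projection $r_k\in\fC$ onto some basis vector of $E_k$ satisfies $\varphi'(r_k)\le2^{-k}$. The projection $e=\inf_i\sup_{k\ge i}r_k$ belongs to $H_\mu(\fC)$ and is central in $\fC^{**}$. We have $\varphi'(e)=0$, so its central support $c(e)\in H_\mu(\fA)$ satisfies $\varphi(c(e))=0$.

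On the other hand, the pure states $\chi$ of $\fC$ with $\limsup_k\chi(r_k)=1$ form a dense $G_\delta$ subset of $\ext F$, and $\chi(e)=1$ for each of them. So $\nu$ gives measure $1$ to the set corresponding to $c(e)$. Therefore $\varphi$ does not induce $\nu$.

Now assume that $\fA$ is of type~I; this direction is standard. Let $(a_n)$ be dense in $\fA$, and define $\kappa\colon P\to\er^\en$ by $\kappa(\varphi)=(\norm{\pi_\varphi(a_n)})_n$. This map is $\A_\mu$-measurable, since for $t\ge0$ the condition $\norm{\pi_\varphi(a)}>t$ is described by the central support of $(\abs{a}-t)_+$. Its fibers are the equivalence classes, because irreducible representations of a type~I algebra are determined by their kernels.

If $E\in\A_{sa}$, then $\kappa(E)$ and $\kappa(P\setminus E)$ are disjoint analytic sets. By Lusin's separation theorem, $E$ is the preimage under $\kappa$ of a Borel set. Hence $\A_{sa}=\A_\mu$, which gives $(ii)$ and $(iii)$.

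Finally, let $\nu$ be a probability on $\A$. Its image under $\kappa$ is carried by the analytic set $\kappa(P)$. By the Jankov--von Neumann theorem, this image is also the image of a Borel probability on $P$. That probability extends $\nu$, and its barycenter induces $\nu$.
\end{proof}

Theorem~\ref{T:C} does not cover all the spaces considered in \cite{KRS}. Its proof in the Baire-one case relies on covering a set by countably many compact convex sets, and we have no such covering in the following two cases.

\begin{ques}
Is $Z(H)=M(H)$ for $H=(A_1(X))^\mu$? Is it true for the space of all fragmented affine functions on a non-metrizable compact convex set?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AAP} C.~A. Akemann, J.~Anderson and G.~K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986), 1239--1260.

\bibitem{Al} E.~M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer, 1971.

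\bibitem{Be} C.~A. Bearden, \emph{Hilbert $C^*$-modules over $\Sigma^*$-algebras}, arXiv:1605.06521.

\bibitem{Bl} D.~Blackwell, \emph{There are no Borel SPLIFs}, Ann. Probab. 8 (1980), 1189--1190.

\bibitem{Da} E.~B. Davies, \emph{On the Borel structure of $C^*$-algebras}, with an appendix by R.~V. Kadison, Comm. Math. Phys. 8 (1968), 147--163.

\bibitem{Ed} C.~M. Edwards, \emph{Spectral theory for $A(X)$}, Math. Ann. 207 (1974), 67--85.

\bibitem{Gl} J.~Glimm, \emph{Type I $C^*$-algebras}, Ann. of Math. (2) 73 (1961), 572--612.

\bibitem{KRS} O.~F.~K. Kalenda, J.~Rondo\v s and J.~Spurn\'y, \emph{Boundary integral representation of multipliers of fragmented affine functions and other intermediate function spaces}, arXiv:2305.16920.

\bibitem{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LMNS} J.~Luke\v s, J.~Mal\'y, I.~Netuka and J.~Spurn\'y, \emph{Integral representation theory}, de Gruyter, 2010.

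\bibitem{Pe} G.~K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{SW} K.~Sait\^o and J.~D.~M. Wright, \emph{Monotone complete $C^*$-algebras and generic dynamics}, Springer, 2015.

\bibitem{Sm} R.~R. Smith, \emph{Borel structures on compact convex sets}, J. London Math. Soc. (2) 16 (1977), 99--111.

\bibitem{Ta} M.~Talagrand, \emph{A new type of affine Borel function}, Math. Scand. 54 (1984), 183--188.

\end{thebibliography}

\end{document}
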